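# Modular flats of arrangements with orthogonal normal crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amend, Hoge and Röhrle classified the supersolvable restrictions of complex reflection arrangements, using the Shephard–Todd classification and computer calculations. We weaken both of their hypotheses. In place of a reflection group, we assume only that two hyperplanes are perpendicular whenever no third one contains their intersection. In place of supersolvability, we assume only one proper modular element, of any rank. We classify the resulting irreducible arrangements, together with their modular elements, up to linear isomorphism. The proof is uniform and computer-free.

## 1. Introduction

Arrangements are complex, central and essential. An element $Z$ of the intersection lattice $L(\mathcal A)$ is *modular* if $Z+Y\in L(\mathcal A)$ for all $Y\in L(\mathcal A)$. If $\mathcal A$ has rank $n$, the elements of rank $0$, $1$ and $n$ are always modular. We call the other modular elements *proper*. The arrangement is *supersolvable* if $L(\mathcal A)$ has a maximal chain of modular elements.

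Write $\mu_r$ for the group of $r$th roots of unity. We need three families.

* The braid arrangement $\mathcal B_n$ consists of the hyperplanes $x_i=x_j$, for $0\le i<j\le n$, in $\mathbb C^{n+1}/\mathbb C(1,\dots,1)$.
* For $r\ge2$ and $0\le m\le n$, the arrangement $\mathcal A_n^m(r)$ in $\mathbb C^n$ consists of $x_i=\zeta x_j$ ($i<j$, $\zeta\in\mu_r$) and $x_1=0,\dots,x_m=0$.
* The polygon arrangement $\mathcal P_d$ in $\mathbb C^3$ is defined by $(x^d-y^d)\prod_{\zeta\in\mu_d}(z+\zeta x+\zeta^{-1}y)$. For even $d$, we obtain $\mathcal P_d^+$ by adding $z=0$.

### Previous results

Barcelo and Ihrig [BI] determined the modular elements of real reflection arrangements. Hoge and Röhrle [HR] classified the supersolvable complex reflection arrangements. They showed that the irreducible ones are characterized by having a modular element of rank $2$. For restrictions, the best known result is the following.

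**Theorem** (Amend–Hoge–Röhrle [AHR, Theorem 1.3]). *Let $W$ be an irreducible complex reflection group, and let $X\in L(\mathcal A(W))$ have dimension $n\ge3$. Then $\mathcal A(W)^X$ is supersolvable exactly in these cases:*

* *$\mathcal A(W)$ is supersolvable, that is, $W$ is a symmetric group or $G(r,p,\ell)$ with $p\ne r$;*
* *$W=G(r,r,\ell)$ and the restriction is $\mathcal A_n^{n-1}(r)$ or $\mathcal A_n^n(r)$;*
* *the restriction is $(E_6,A_3)$, $(E_7,D_4)$, $(E_7,A_2^2)$ or $(E_8,A_5)$.*

The last four restrictions have rank $3$, with $8$, $9$, $13$ and $13$ hyperplanes respectively. The same paper determines the modular elements of $\mathcal A_n^m(r)$. It also shows, partly by computer, that a restriction with a modular element of dimension $1$ is supersolvable.

Later, Cuntz and Mücksch [CM] classified the supersolvable real simplicial arrangements. By de Borbon, Panov and Veselov [BPV], the arrangements of Euclidean $\vee$-systems are simplicial, so [CM] applies to them. Their Hermitian counterparts are the Dunkl arrangements of [CHL]; see also [BP]. The general classification of these is open even in the real case [BPV].

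### New results

We say that $\mathcal A$ has *orthogonal normal crossings* if some positive definite Hermitian form satisfies:

> **(O)** If $H\ne H'$ are in $\mathcal A$ and no third hyperplane of $\mathcal A$ contains $H\cap H'$, then the normals of $H$ and $H'$ are orthogonal.

All restrictions of reflection arrangements, and all Dunkl arrangements, have this property (§2 and §6).

**Theorem A.** *Let $\mathcal A$ be an irreducible arrangement of rank $n$ with orthogonal normal crossings. Let $Z$ be a modular element of rank $k$, where $2\le k\le n-1$. Then the pair $(\mathcal A,Z)$ is linearly isomorphic to one of the following:*

1. *$\mathcal B_n$, with $Z=\{x_0=\dots=x_k\}$;*
2. *$\mathcal A_n^m(r)$ with $r\ge2$ and $k\le m\le n$, with $Z=\{x_1=\dots=x_k=0\}$;*
3. *$\mathcal P_d$ with $d\ge5$, or $\mathcal P_d^+$ with $d\ge6$ even, with $Z=\{x=y=0\}$.*

*Conversely, these arrangements have orthogonal normal crossings, and these elements are modular.*

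Taking $k=n-1$ gives the following at once.

**Corollary B.** *For an irreducible arrangement of rank $n\ge3$ with orthogonal normal crossings, the following are equivalent:*

* *it is supersolvable;*
* *it has a modular element of dimension $1$;*
* *it is linearly isomorphic to $\mathcal B_n$, $\mathcal A_n^{n-1}(r)$, $\mathcal A_n^n(r)$, or an arrangement in Theorem A(3).*

**Theorem C.**

1. *An irreducible Dunkl arrangement of rank $n\ge3$ has a proper modular element if and only if it is linearly isomorphic to $\mathcal B_n$, to $\mathcal A_n^m(r)$ with $m\ge2$, or to $\mathcal P_6^+$. This applies in particular to every restriction of an irreducible reflection arrangement.*
2. *Let $W$ be irreducible and $n=\dim X\ge3$. Then $\mathcal A(W)^X$ has a proper modular element if and only if it is supersolvable, or $W=G(r,r,\ell)$ and $\mathcal A(W)^X\cong\mathcal A_n^m(r)$ with $2\le m\le n-2$. In particular, for exceptional $W$, no restriction of dimension at least $4$ has a proper modular element.*

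These results contain the classification of isomorphism types in [AHR, Corollary 1.4] and the criterion [AHR, Theorem 1.5]. They extend both to modular elements of every rank and to a strictly larger class of arrangements. Indeed, §6 shows that $\mathcal P_6^+$ is the only arrangement in Theorem A(3) that can be a restriction of a reflection arrangement.

Only Theorem C(2), which names the ambient groups, uses [AHR]. The other proofs use no classification of reflection groups. The hypothesis of [CM] is different from ours, and we do not claim to recover that theorem.

### A theorem on point sets

The *directions* of a finite set $P$ in a vector space are the lines $\mathbb C(x-y)$, for $x\ne y$ in $P$. We often name a direction by a spanning vector. A direction $\beta$ of $P$ is *tangent* at $x\in P$ if $P\cap(x+\mathbb C\beta)=\{x\}$. An affine line is *connecting* if it contains at least two points of $P$, and *rich* if it contains at least three.

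A *configuration* is a finite set $P$ that affinely spans a Hermitian space $F$ and satisfies
$$\text{if a direction $\beta$ of $P$ is tangent at $x\in P$, then }\langle x,\beta\rangle=0. \tag{$*$}$$
Inner products are linear in the first variable.

Let $\dim F=k\ge2$. A *core* in $F$ is a set of one of the following kinds, where $o\in F$ and $e_1,\dots,e_k$ is a basis:

* a *simplex*, consisting of $k+1$ affinely independent points;
* a *cross* $o+\bigcup_a\mu_re_a$ with $r\ge2$, whose *arms* are the lines $o+\mathbb Ce_a$;
* for $k=2$, a *polygon* $\{o+w(\zeta):\zeta\in\mu_d\}$ with $d\ge5$, where $w(\zeta)=\zeta e_1+\zeta^{-1}e_2$.

We call $o$ the *centre*. These sets have $\binom{k+1}2$, $k+r\binom k2$ and $d$ directions respectively. Their definition does not involve the Hermitian form.

**Theorem D.** *A configuration $P$ of dimension $k\ge2$ is either a simplex, or equals $K$ or $K\cup\{0\}$ for a cross or polygon $K$ with centre $0$. For a cross, the $e_a$ are pairwise orthogonal. For a polygon, $e_1\perp e_2$ and $|e_1|=|e_2|$, and $0\in P$ only if $d$ is even.*

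We call $K$, or the simplex itself, the core of $P$. It has the same directions as $P$. In the polygon case,
$$\langle w(\zeta),w(\zeta')\rangle=2|e_1|^2\operatorname{Re}(\zeta/\zeta'). \tag{1}$$

## 2. Roots and restrictions

Let $U$ be the dual of the ambient space of $\mathcal A$. A *root* is any nonzero linear form whose kernel lies in $\mathcal A$, so nonzero multiples of roots are roots. Let $R$ be the set of roots.

A *flat* is a subspace of $U$ spanned by roots. The flats are the annihilators of the elements of $L(\mathcal A)$. A flat $F$ is modular exactly when $F\cap G$ is a flat for every flat $G$. The system $R$ is *reducible* if there is a nontrivial decomposition $U=U_1\oplus U_2$ with $R\subset U_1\cup U_2$. Condition (O) becomes:

> If $\alpha,\beta$ are nonproportional roots and $\langle\alpha,\beta\rangle\ne0$, then $s\alpha+t\beta$ is a root for some $s,t\ne0$.

A reflection arrangement satisfies (O): apply to $\beta$ a unitary reflection in the group with root $\alpha$.

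For a flat $G$, let $R/G$ be the set of nonzero images of roots in $U/G$. We identify $U/G$ with the Hermitian space $G^\perp$. Then $R/G$ is the set of roots of the corresponding restriction of $\mathcal A$.

**Lemma 1.** *Suppose $R$ satisfies (O), and let $G$ be a flat.*

*(a) Both $R\cap G$ and $R/G$ satisfy (O). If $R$ is irreducible, so is $R/G$.*

*(b) If $F$ is modular and $F\cap G=0$, then the image of $F$ is modular in $R/G$. Its roots are exactly the images of the roots in $F$.*

*Proof.* (a) The claim for $R\cap G$ is clear. For $R/G$, we may assume by induction that $G=\mathbb C\alpha$.

Suppose $R/G$ is reducible, with decomposition $\alpha^\perp=W_1\oplus W_2$. Let $R_i$ be the set of roots with nonzero image in $W_i$, and let $U_i$ be its span. If $\beta_i\in R_i$ and $s,t\ne0$, then $s\beta_1+t\beta_2$ is not a root. Hence $U_1\perp U_2$, and we may assume $\alpha\notin U_1$.

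For $\beta\in R_1$ and $s,t\ne0$, the vector $s\alpha+t\beta$ is not a root: it would lie in $R_1$ and force $\alpha\in U_1$. So $\alpha\perp U_1$. Thus $U$ is the orthogonal sum of $U_1$ and $U_2+\mathbb C\alpha$. It follows that $R$ is reducible and that $W_1\perp W_2$.

The first conclusion proves the claim about irreducibility. The second, applied inside each three-dimensional flat containing $\alpha$, proves (O) for $R/G$.

(b) For every flat $G'\supset G$, the space $(F+G)\cap G'=(F\cap G')+G$ is a flat. This proves modularity. Taking $G'\subset F+G$ with $\dim G'/G=1$ proves the statement about roots. ∎

## 3. Theorem D in dimension two

Part (a) of the next lemma is the dual form of a theorem of Abe [A], conjectured by Anzis and Tohăneanu. We give a residue proof, which also yields the refinement (b).

**Lemma 2.** *Let $P\subset\mathbb C^2$ be finite and not collinear.*

*(a) Every point of $P$ has a tangent direction.*

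*(b) If two points of $P$ on a rich line each have exactly one tangent direction, then these two directions coincide.*

*Proof.* Choose coordinates in which the directions of $P$ are $(1,c)$, for $c$ in a set $S\subset\mathbb C$ of size $d\ge3$. Fix $x\in P$, and write the other points as $x+b_j(1,c_j)$ for $1\le j\le N$. The $b_j$ are distinct and nonzero.

Put $a_j(t)=b_j(t-c_j)$. For $j\ne l$ we have $a_j-a_l=(b_j-b_l)(t-c)$, where $c\in S$ is the slope of the line joining the corresponding points.

Let $I(z)\in\mathbb C(t)[z]$ be the polynomial of degree less than $N$ with $I(a_j)=1/(t-c_j)$ for all $j$. Set
$$\varphi(t)=I(0)=\sum_j\frac1{t-c_j}\prod_{l\ne j}\frac{a_l}{a_l-a_j}.$$
All poles of $\varphi$ lie in $S$. Lagrange interpolation of the constant $1$ gives
$$\lim_{t\to\infty}t\varphi(t)=\sum_j\prod_{l\ne j}\frac{b_l}{b_l-b_j}=1. \tag{2}$$

Fix $c\in S$, and let $\mathcal O$ be the ring of rational functions regular at $c$. Group the indices $j$ by the value $v=a_j(c)$. Let $\Pi_v(z)$ be the product of the factors $z-a_j$ in the group of $v$. In that group $a_j=v+b_j(t-c)$, so
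$$(t-c)I(a_j)=1-v/a_j.$$

The monic polynomials $\Pi_v$ are pairwise comaximal in $\mathcal O[z]$, because $a_j-a_l$ is a unit when $j$ and $l$ lie in different groups. For $v\ne0$, the element $z$ is invertible modulo $\Pi_v$. By the Chinese remainder theorem, there is $J\in\mathcal O[z]$ of degree less than $N$ with
$$J\equiv1\pmod{\Pi_0},\qquad J\equiv1-vz^{-1}\pmod{\Pi_v}\quad(v\ne0).$$
Uniqueness of interpolation gives $J=(t-c)I$. Setting $z=0$, we obtain
$$(t-c)\varphi(t)\in1+(t-c)^{m}\mathcal O. \tag{3}$$
Here $m\ge0$ is the number of points of $P\setminus\{x\}$ on the line through $x$ of slope $c$.

Thus $\varphi$ has at most simple poles, and it has residue $1$ at each slope that is not tangent at $x$. By (2), the residues sum to $1$. Since $d\ge3$, this proves (a).

Suppose that $\tau$ is the only tangent slope at $x$. Then
$$\varphi(t)=\sum_{c'\in S}\frac1{t-c'}-\frac{d-1}{t-\tau}.$$
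If $x$ lies on a rich line of slope $c$, then $m\ge2$ in (3), so $\varphi-1/(t-c)$ vanishes at $c$. That is,
$$\frac{d-1}{c-\tau}=\sum_{c'\in S\setminus\{c\}}\frac1{c-c'}.$$
This determines $\tau$ from $c$ and $S$ alone, which proves (b). ∎

Now let $P$ be a two-dimensional configuration with $d$ directions. By $(*)$ and Lemma 2(a), each nonzero $x\in P$ has exactly one tangent direction, namely $x^\perp$. By Lemma 2(b), the nonzero points on a rich line are proportional. Hence **every rich line passes through $0$**.

Let $L_1,\dots,L_q$ be the lines through $0$ that meet $P\setminus\{0\}$. Note that $q\ge2$. Let $s_a$ be the number of nonzero points of $P$ on $L_a$. Put $\varepsilon_a=1$ if $L_a$ is connecting, and $\varepsilon_a=0$ otherwise. Counting directions at a nonzero point of $L_a$ gives
$$d=1+|P\setminus\{0\}|-s_a+\varepsilon_a.$$
So $s_a-\varepsilon_a$ is independent of $a$. This leaves three cases.

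* **(i)** There is no rich line. Put $Q=P$.
* **(ii)** We have $0\in P$, and all $s_a$ equal $2$. Put $Q=P\setminus\{0\}$.
* **(iii)** All $s_a$ equal some $s\ge3$. Put $Q=P\setminus\{0\}$.

Passing from $P$ to $Q$ changes neither the directions nor the tangent directions at points of $Q$. In (i) and (ii), no three points of $Q$ are collinear, so $|Q|=d$. In particular, if $0\in Q$, then it too has exactly one tangent direction.

The next lemma is a version of Segre's lemma of tangents [S]. Write $[u,v]$ for a fixed determinant form on the plane.

**Lemma 3.** *One can choose a vector $\tau_x$ spanning the tangent direction at each $x\in Q$ so that the affine functions $T_x(y)=[\tau_x,y-x]$ satisfy*
$$T_x(y)=T_y(x)$$
*whenever $x,y\in Q$ are distinct and the line $xy$ contains no third point of $Q$.*

*Proof.* Let $\Phi(u)=\prod_\delta[\delta,u]$, where $\delta$ runs over fixed representatives of the $d$ directions.

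In cases (i) and (ii), scale $\tau_x$ so that
$$\Phi(u)=[\tau_x,u]\prod_{z\in Q\setminus\{x\}}[z-x,u].$$
Equate the expressions for $x$ and $y$, cancel the factor $[y-x,u]$, and set $u=y-x$. For every other $z\in Q$ we have $[z-x,y-x]=[z-y,y-x]\ne0$. These factors cancel, leaving $T_x(y)=T_y(x)$.

In case (iii), scale $\tau_x$ so that
$$\Phi(u)=[\tau_x,u]\,[x,u]\prod_{z\in Q\setminus\mathbb Cx}[z-x,u].$$
Proceed in the same way for nonproportional $x,y$. The factors with $z\notin\mathbb Cx\cup\mathbb Cy$ cancel. For the others, use
$$[\lambda y-x,y-x]=[\lambda x-y,y-x]=(\lambda-1)[x,y].$$
The result is $T_x(y)[x,y]^sh_y=T_y(x)[x,y]^sh_x$, where
$$h_x=\prod_{\lambda x\in Q,\ \lambda\ne1}(\lambda-1)\ne0.$$
Replacing each $\tau_x$ by $\tau_x/h_x$ finishes the proof. ∎

**Cases (i) and (ii).** The affine part of this argument is classical. Compare Jamison [J] over $\mathbb R$, and the results on sharply focused arcs surveyed in [KS].

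If $d=3$, we are in case (i) and $P$ is a simplex. Assume $d\ge4$. Write $\hat x=(x,1)\in\mathbb C^3$, and regard each $T_x$ as a linear form on $\mathbb C^3$.

Choose distinct $x_1,x_2,x_3\in Q$, and define a bilinear form $B$ by $B(\hat x_i,\cdot)=T_{x_i}$. It is symmetric by Lemma 3. Its $3\times3$ Gram matrix has zero diagonal and nonzero off-diagonal entries, so it is nondegenerate. For $y\in Q$, Lemma 3 gives $B(\hat y,\hat x_i)=T_y(\hat x_i)$ for each $i$. Hence $B(\hat y,\cdot)=T_y$. Therefore $Q$ lies on a smooth conic whose tangent line at $y$ is $T_y=0$.

In suitable affine coordinates, this conic is $\{(\zeta,\zeta^2)\}$ or $\{(\zeta,\zeta^{-1})\}$. The chord with parameters $\zeta,\zeta'$ has slope $\zeta+\zeta'$ or $-1/(\zeta\zeta')$ respectively. The same formulas give the tangent when $\zeta=\zeta'$.

At each point of $Q$, the chords and the tangent give all $d$ directions. So the parameter set $M$ of $Q$ satisfies $\zeta+M=\zeta'+M$, or $\zeta M=\zeta'M$, for all $\zeta,\zeta'\in M$. The first is impossible for a finite set with more than one element. The second makes $M$ a coset of $\mu_d$.

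Thus $Q=\{o+\zeta e_1+\zeta^{-1}e_2:\zeta\in\mu_d\}$, with tangent directions $\zeta e_1-\zeta^{-1}e_2$. Condition $(*)$ now says that, for all $\zeta\in\mu_d$,
$$\zeta^{-1}\langle o,e_1\rangle-\zeta\langle o,e_2\rangle+|e_1|^2-|e_2|^2-\zeta^2\langle e_1,e_2\rangle+\zeta^{-2}\langle e_2,e_1\rangle=0.$$
Linear independence of characters gives $o=0$ and $|e_1|=|e_2|$. For $d\ge5$, it also gives $e_1\perp e_2$. For $d=4$, we have $Q=\{\pm u,\pm v\}$ with $v$ tangent at $u$, so $Q$ is an orthogonal cross with $r=2$. The centre belongs to $P$ only in case (ii), where $d=2q$ is even.

**Case (iii).** Let $u,v$ be unit vectors spanning two of the lines $L_a$, and put $g=\langle v,u\rangle$. Then $|g|<1$. The function $T_x(y)$ is a nonzero multiple of $\langle y-x,x\rangle$. So for $\xi u,\eta v\in Q$, Lemma 3 reads
$$\gamma_\xi(\eta g-\xi)=\gamma'_\eta(\xi\bar g-\eta),$$
with nonzero constants $\gamma_\xi,\gamma'_\eta$. Two distinct values $\xi,\xi'$ give
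$$\gamma_\xi(\eta g-\xi)(\xi'\bar g-\eta)=\gamma_{\xi'}(\eta g-\xi')(\xi\bar g-\eta).$$
This holds for $s\ge3$ values of $\eta$, hence identically in $\eta$. If $g\ne0$, then $\eta=\xi/g$ makes the left side zero and the right side nonzero. So $g=0$. The lines $L_a$ are therefore pairwise orthogonal, and $q=2$.

Write $Q=Ae_1\cup A'e_2$, where $A,A'\subset\mathbb C^*$ both contain $1$. The directions other than the two axes are $ce_1-e_2$ with $c\in AA'^{-1}$. None of these is tangent at a point of $Q$. Hence
$$aA'^{-1}=AA'^{-1}=Aa'^{-1}\qquad(a\in A,\ a'\in A').$$
It follows that $A'^{-1}=A$ and that $aA=A$ for all $a\in A$. Thus $A=A'=\mu_s$, and $Q$ is an orthogonal cross. This proves Theorem D for $k=2$.

## 4. Theorem D in higher dimension

The *foot* of an affine subspace is its point nearest to $0$. We use two operations on configurations.

*Sections.* Let $E$ be an affine subspace spanned by points of $P$, with foot $p$. Then $(P\cap E)-p$ is a configuration in $E-p$, because $p$ is orthogonal to all its directions.

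*Projections.* Let $\beta$ be a direction of $P$. Then the orthogonal projection $\bar P$ of $P$ to $\beta^\perp$ is a configuration. To see this, let $\gamma$ be a direction of $P$ whose image $\bar\gamma\ne0$ is tangent at $\bar x$. Then $\gamma$ is tangent at every point of $P\cap(x+\mathbb C\beta)$, so it is orthogonal to all these points. If $x$ is the only such point, then $x\perp\beta$. Otherwise $\gamma\perp\beta$. In both cases $\langle\bar x,\bar\gamma\rangle=\langle x,\gamma\rangle=0$.

**Step 1. In any dimension $k\ge2$, rich lines pass through $0$.**

Let $\ell$ be a rich line with foot $p$. For $x\in P\setminus\ell$, the plane through $x$ and $\ell$ has its foot on $\ell$, by §3. That foot is therefore $p$. So $\langle x-p,p\rangle=0$ for all $x\in P$. Since $P$ affinely spans $F$, we get $p=0$.

From now on let $k\ge3$. Call an affine plane *large* if it is spanned by points of $P$ and contains at least four of them. By §3, its section is a cross or polygon centred at its foot, possibly together with the centre.

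**Step 2. Every large plane $E$ passes through $0$.**

There is a direction $\beta$ of $P\cap E$ such that $P\cap E$ meets at least three lines parallel to $\beta$. For a cross, take the direction of an arm. For a polygon, take any direction. Projection along $\beta$ turns $E$ into a rich line of $\bar P$ with the same foot. Now apply Step 1 to $\bar P$.

**Step 3. If $E$ is large, every $x\in P\setminus E$ is orthogonal to $E$.**

Let $\ell\subset E$ be a connecting line not through $0$. If $x$ is not orthogonal to its direction, then by $(*)$ it lies on a parallel connecting line. The plane through these two lines is large, so it contains $0$. It therefore equals $E$, a contradiction. The directions of such lines $\ell$ span $E$, which proves the claim.

**Step 4. If a large plane exists, then $P\setminus\{0\}$ is an orthogonal cross.**

Let $E$ be any large plane. Since $k\ge3$, the set $P\setminus E$ is nonempty. Let $v$ be any point of it. Suppose $u,u'\in P\cap E$ and $\langle u',u\rangle\ne0$. Then $\langle u',v-u\rangle\ne0$, so $u'+t(v-u)\in P$ for some $t\ne0$. This point lies outside $E$, so it is orthogonal to $E$. Hence
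$$u'=tu\qquad\text{and}\qquad tv\in P.$$

Thus nonproportional points of $P\cap E$ are orthogonal, which excludes a polygon by (1). So every large plane carries a cross. If the cross in $E$ has parameter $r$, then taking $u'\in\mu_ru$ shows that $\mu_rP=P$.

Any two nonproportional nonzero points of $P$ therefore span a large plane, and they lie on the two arms of its cross. So the lines through $0$ that meet $P\setminus\{0\}$ are pairwise orthogonal, and they all carry the same number $r$ of nonzero points. This proves the claim.

**Step 5. If no plane is large, then $P$ is a simplex.**

For distinct $x,y,z\in P$, the direction $y-z$ is tangent at $x$. So $\langle x,y\rangle=\langle x,z\rangle$. By Hermitian symmetry, all inner products of distinct points equal one real number $c$.

Suppose $\sum a_xx=0$ and $\sum a_x=0$. Pairing with $y\in P$ gives $a_y(|y|^2-c)=0$. For $x\ne y$ we have
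$$(|x|^2-c)+(|y|^2-c)=|x-y|^2>0.$$
So at most one $a_y$ is nonzero, and hence all vanish. Thus $P$ is affinely independent. This completes the proof of Theorem D. ∎

We also need a rigidity statement.

**Lemma 4.** *Let $P$ be a configuration with core $K$. If a core $K'\subset P$ has the same directions as $P$, then $K'=K$.*

*Proof.* This is clear if $P$ is a simplex. Otherwise $K'$ has too many directions to be a simplex.

We first show that $0\notin K'$. If $K'$ is a cross with parameter at least $3$, its arms are rich lines of $P$. Its centre is then $0$, so $0\notin K'$. In all other cases, no three points of $K'$ are collinear. Suppose $0\in K'$. If $K$ is a cross, then $|K'|\le k+1$, which would make $K'$ a simplex. If $K$ is a $d$-gon, then $d$ is even and $|K'|\le1+d/2$, whereas counting directions shows that $K'$ is a $d$-gon. Both are impossible.

Hence $K'\subset K$. If $K$ is a polygon, it has no collinear triple, so $K'$ is a polygon with the same $d$. If $K$ is a cross, then $K'$ is not a polygon, since five points on two lines include a collinear triple. So $K'$ is a cross, with the same $r$ by counting directions. In both cases $|K'|=|K|$. ∎

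## 5. Proof of Theorem A

Let $R$ be irreducible and satisfy (O). Let $F$ be a modular flat of dimension $k$, with $2\le k<n$. For $0\ne f\in F^\perp$, define the *fibre*
$$P(f)=\{x\in F:f+x\in R\}.$$
It is finite and has two properties.

* **(F1)** If $x\ne y$ lie in $P(f)$, then $x-y$ is a root. Indeed, $F\cap\operatorname{span}(f+x,f+y)=\mathbb C(x-y)$ is a flat.
* **(F2)** If $x\in P(f)$ is not orthogonal to a root $\beta\in F$, then $x+\mathbb C\beta$ contains another point of $P(f)$. This is (O) for $f+x$ and $\beta$.

By (F2), a root in $F$ that is not a direction of $P(f)$ is orthogonal to all of $P(f)$.

**Lemma 5.** *Each nonempty fibre is either $\{0\}$ or a configuration in $F$ whose directions are exactly the root lines in $F$.*

*Proof.* We first show that $R\cap F$ is irreducible. Choose a flat $G$ of dimension $n-k-1$ with $G\cap F=0$. By Lemma 1, we may pass to $R/G$ for this purpose. So assume that $F$ is a hyperplane, with $F^\perp=\mathbb Cf$.

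The roots in $F$ that are not directions of $P(f)$ are then orthogonal to all other roots. By irreducibility there are none. Hence $P(f)$ affinely spans $F$, so it contains a simplex, whose edges are roots. In any decomposition of $R\cap F$, the three edges of a triangle lie in one summand. Therefore all edges of the simplex lie in one summand, and the decomposition is trivial.

Now return to the original $R$. Let $F'$ be the span of the directions of a nonempty fibre $P(f)$. Every root in $F$ is either a direction of $P(f)$ or orthogonal to $F'$. So $F'=0$ or $F'=F$. In the first case, $P(f)$ is a single point orthogonal to $F$, and so equals $\{0\}$. In the second case, every root in $F$ is a direction, and (F1) and (F2) give $(*)$. ∎

Call the fibres of the second kind *full*.

**Lemma 6.** *Let $G$ be a flat with $G\cap F=0$, and let $u\notin F+G$. Let $K',K''$ be cores in $F$ whose directions are the root lines in $F$. If every vector in $(u+K')\cup(u+K'')$ is congruent to a root modulo $G$, then $K'=K''$.*

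*Proof.* By Lemma 1, we can apply Lemma 5 to $R/G$ and the image of $F$. The set of $x\in F$ for which $u+x$ maps to a root of $R/G$ is a translate of a fibre of $R/G$. It contains $K'$ and $K''$, so this fibre is full. By Lemma 4, both sets equal the corresponding translate of its core. ∎

Choose $f_1,\dots,f_p\in F^\perp$ representing the lines with full fibres. Put $P_j=P(f_j)$, and let $K_j$ be its core. Every root outside $F\cup F^\perp$ is a multiple of some $f_j+x$ with $x\in P_j$.

**Step 1. The $f_j$ are linearly independent.**

Otherwise, after relabelling, there is a minimal relation $f_1=s_2f_2+\dots+s_lf_l$, with $l\ge3$ and all $s_j\ne0$. Choose $y_j\in K_j$ for $3\le j\le l$. Let $G$ be spanned by the corresponding roots $f_j+y_j$. By minimality, $G\cap F=0$ and $f_1\notin F+G$. For $y\in K_2$,
$$s_2(f_2+y)\equiv f_1+s_2y+\sum_{j\ge3}s_jy_j\pmod G.$$
Lemma 6 gives $K_1=s_2K_2+\sum_{j\ge3}s_jy_j$. Changing $y_3$ shows that the finite set $K_1$ is invariant under a nonzero translation. This is impossible.

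**Step 2. The $f_j$ can be scaled so that all $K_j$ coincide.**

Let $i\ne j$, let $0\ne x\in P_i$, and let $y\in P_j$. Suppose $s(f_i+x)+t(f_j+y)$ is a root with $s,t\ne0$. By Step 1, its $F^\perp$-component is nonzero and is not proportional to any $f_l$. So its $F$-component vanishes. Condition (O) therefore gives
$$\langle f_i,f_j\rangle+\langle x,y\rangle\ne0\ \Longrightarrow\ x=\lambda y\text{ and }f_i-\lambda f_j\in R\text{ for some }\lambda\ne0. \tag{4}$$
The hypothesis of (4) holds for some $y$, because $P_j$ affinely spans $F$. So for all $i\ne j$, some $f_i-\lambda f_j$ with $\lambda\ne0$ is a root.

For any such root, Lemma 6 with $G=\mathbb C(f_i-\lambda f_j)$ and $u=f_i$ gives $K_i=\lambda K_j$. Since $P(\lambda f)=\lambda P(f)$, we may rescale so that all $K_j$ equal one core $K$. After this rescaling, if $f_i-\lambda f_j$ is a root and $\lambda\ne0$, then $\lambda$ lies in
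$$\Gamma=\{\lambda\in\mathbb C^*:\lambda K=K\}.$$

**Step 3. We have $p=n-k$, and every root in $F^\perp$ is a multiple of some $f_i$ or of some $f_i-\lambda f_j$ with $\lambda\in\Gamma$.**

Let $\delta\in F^\perp$ be a root that is neither proportional nor orthogonal to $f_i$. Choose $0\ne x\in P_i$. By (O), some $f_i+x+c\delta$ with $c\ne0$ is a root. Both its components are nonzero, so $f_i+c\delta=\lambda f_j$ for some $j\ne i$ and $\lambda\ne0$. Thus $\delta$ has the stated form.

Any root in $F^\perp$ not of the stated form is therefore orthogonal to $F+\operatorname{span}(f_1,\dots,f_p)$. This space contains all the other roots. By irreducibility there are no such roots, and $p=n-k$.

**Step 4. Identification.** We apply Theorem D to the fibres.

*Suppose $K$ is a simplex.* Then $P_j=K$ for all $j$. A scalar preserving $K$ preserves each edge, since distinct edges have distinct directions. It therefore fixes each vertex, and $\Gamma=\{1\}$. The roots are thus exactly the multiples of the differences of the $n+1$ affinely independent points $(-K)\cup\{f_1,\dots,f_p\}$. This is case (1).

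*Suppose $K=\bigcup_a\mu_re_a$ is an orthogonal cross.* Then $\Gamma=\mu_r$. Taking $x=e_1$ and $y=e_2$ in (4) shows that $f_i\perp f_j$ for $i\ne j$. Taking $x=\lambda e_1$ and $y=e_1$ then shows that $f_i-\lambda f_j$ is a root for every $\lambda\in\mu_r$.

Let $(b_1,\dots,b_n)=(e_1,\dots,e_k,-f_1,\dots,-f_p)$. Up to scalars, the roots are all $b_i-\lambda b_j$ with $i\ne j$ and $\lambda\in\mu_r$, all $e_a$, and those $f_j$ with $0\in P_j$. This is case (2).

*Suppose $K$ is a polygon.* Let $\omega=e^{2\pi\sqrt{-1}/d}$. Since $d\ge5$, neither $w(\omega)$ nor $w(\omega^2)$ is proportional to $w(1)$. If $p\ge2$, then (4) gives
$$\langle w(\omega),w(1)\rangle=-\langle f_1,f_2\rangle=\langle w(\omega^2),w(1)\rangle,$$
contradicting (1). So $p=1$ and $n=3$. This is case (3).

**The converse.** The arrangements $\mathcal B_n$ and $\mathcal A_n^m(r)$ are restrictions of reflection arrangements [OT, §6.4]. They satisfy (O) by Lemma 1.

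On any $Y\in L(\mathcal A_n^m(r))$, some coordinates vanish. The others fall into classes, each with one free parameter and with ratios in $\mu_r$. So $Z+Y$ is defined by equations $x_i=0$ and $x_i=\zeta x_j$ with $i,j\le k$. These hyperplanes belong to the arrangement because $k\le m$. Hence $Z$ is modular. The same argument applies to $\mathcal B_n$.

In case (3), take the forms $x,y,z$ to be orthonormal. The orthogonal reflection of order two along any direction of the polygon preserves the fibre. This gives (O) for one root in $F$ and one outside $F$. The plane spanned by any other pair of nonproportional roots contains a third root line. Finally, every two-dimensional flat contains a root in $F$, so $F$ is modular. ∎

## 6. Proof of Theorem C

An arrangement is *Dunkl* if it satisfies (O) for some Hermitian form and one can choose a root on each root line with the following property. For every two-dimensional flat $\Pi$ with at least three root lines, there is $\nu_\Pi>0$ such that
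$$\sum_{\text{chosen }\alpha\in\Pi}|\langle u,\alpha\rangle|^2=\nu_\Pi|u|^2\qquad(u\in\Pi). \tag{5}$$
This is equivalent to flatness of the Dunkl connection with the positive weights $|\alpha|^2$; see [BP, §2].

**Restrictions of reflection arrangements are Dunkl.** This is known from [CHL], and we recall the argument. Choose unit roots for the reflection arrangement. For a flat $G'$, the operator $S=\sum_{\alpha\in G'}\langle\cdot,\alpha\rangle\alpha$ commutes with the reflections whose roots lie in $G'$. These roots are therefore eigenvectors, and $S$ is scalar on each irreducible component of $G'$.

For each root line of $R/G$, choose a vector of squared length $\sum|\bar\alpha|^2$, summed over the chosen roots projecting onto that line. Suppose $G'\supset G$ and the plane $\Pi=G'\cap G^\perp$ has at least three root lines. The components of $G'$ are orthogonal, and $G$ is the sum of its intersections with them. Hence $\Pi$ lies in a single component. The left side of (5) equals $\langle Su,u\rangle$, so (5) holds.

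**Proof of (1).** Restrictions of irreducible reflection arrangements are irreducible by Lemma 1. By Theorem A, it remains to show that a Dunkl arrangement in case (3) is $\mathcal P_6^+$.

Apply §5 using the Hermitian form of the Dunkl structure, and write $f=f_1$. Up to scalars of modulus one, the chosen roots outside $F$ are $\sqrt{m_x}\,(f+x)$, where $x\in P(f)$ and $m_x>0$.

Let $x,y$ be vertices of the polygon whose line contains no third point of $P(f)$. Let $\beta$ be the chosen root parallel to $x-y$. By (1), the vectors $g=f+(x+y)/2$ and $h=(x-y)/2$ are orthogonal. The chosen roots in their span are
$$\sqrt{m_x}\,(g+h),\qquad\sqrt{m_y}\,(g-h),\qquad\beta.$$
So (5) gives $m_x=m_y$ and $2m_x|g|^2=2m_x|h|^2+|\beta|^2$. Applying the first equation to the sides of the polygon shows that all vertices have the same weight $m$. The second equation becomes
$$|\beta|^2=2m\bigl(|f|^2+\langle x,y\rangle\bigr). \tag{6}$$

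The side joining $w(\omega)$ to $w(\omega^2)$ is parallel to the chord joining $w(1)$ to $w(\omega^3)$. If that chord contained no third point, then (1) and (6) would give $\cos(2\pi/d)=\cos(6\pi/d)$. This is false for $d\ge5$. So the chord contains a third point, which must be the centre. Hence $0\in P(f)$ and $\omega^3=-1$, and the arrangement is $\mathcal P_6^+$. ∎

**Proof of (2).** For $n=3$, having a proper modular element is equivalent to supersolvability. Assume $n\ge4$.

For symmetric groups, and for $G(r,p,\ell)$ with $p\ne r$, all restrictions are supersolvable. For $G(r,r,\ell)$, all restrictions have the form $\mathcal A_n^m(r)$ [OT, Proposition 6.84]. Since $\binom n2>n$, the number $r\binom n2+m$ of hyperplanes determines $(r,m)$, and it exceeds $|\mathcal B_n|$. By part (1), such a restriction has a proper modular element exactly when $m\ge2$.

Finally, let $W$ be exceptional, and suppose $\mathcal A(W)^X$ has a proper modular element. By the theorem of [AHR] quoted in §1, $\mathcal A(W)$ has no supersolvable restriction of dimension at least $4$. So part (1) gives $\mathcal A(W)^X\cong\mathcal A_n^m(r)$ with $2\le m\le n-2$.

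Its restriction to $x_1=0$ is the supersolvable arrangement $\mathcal A_{n-1}^{n-1}(r)$. This forces $n=4$ and $m=2$. The restrictions to $x_1=0$ and to $x_1=x_3$ are then $\mathcal A_3^3(r)$ and $\mathcal A_3^2(r)$. Both are supersolvable, and they have $3r+3$ and $3r+2$ hyperplanes.

The possible sizes of supersolvable rank-three restrictions are $8$ for $E_6$, $9$ and $13$ for $E_7$, and $13$ for $E_8$. No exceptional group has two consecutive sizes. This contradiction completes the proof. ∎

**Remark.** Among the rank-three arrangements in Theorem C(1), only $\mathcal P_6^+$ has $13$ hyperplanes. So the sporadic restrictions $(E_7,A_2^2)$ and $(E_8,A_5)$ of [AHR] are both linearly isomorphic to $\mathcal P_6^+$. Consequently, every irreducible Dunkl arrangement with a proper modular element is linearly isomorphic to a restriction of a reflection arrangement.
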